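\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\FP}{\cl{FP}}
\newcommand{\TFNP}{\cl{TFNP}}
\newcommand{\FPio}{\cl{FP_{io}}}
\newcommand{\FPplus}{\cl{FP^{+}_{io}}}
\newcommand{\Circio}{\cl{(FP/poly)_{io}}}
\newcommand{\CircU}{\cl{(FP/poly)}_{\mathcal U}}
\newcommand{\Heur}{\cl{HeurBPP_{io}}}
\newcommand{\adv}[1]{(\FP/#1)_{\cl{io}}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\N}{\mathbb N}

\title{The Price of Refutation:\\ Prime Ideals of Search Problems and Advice}
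\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-David and Ebtehaj proved that for every verifiable search problem, either the problem or the task of refuting its algorithms has small circuits infinitely often. They obtained this from a prime ideal in the lattice of search problems, and asked whether some prime ideal consists of problems that are \emph{uniformly} easy infinitely often.

We show that, up to an arbitrarily small superpolynomial slack in the running time, such an ideal exists if and only if one of their circuit ideals is already uniform. In particular, the answer is no unless $\cl{NEXP}\cap\cl{coNEXP}\subseteq\cl{io\text{-}EXP}$. Some assumption is needed, since the answer is yes if $\cl P=\cl{NP}$. If a unary $\TFNP$ problem is subexponentially hard, the counterexample can be placed in $\TFNP$: there are two total problems, each requiring time $2^{n^{\Omega(1)}}$ at every large input size, such that given an instance of each we can solve one of them in polynomial time.

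We then determine how much advice the dichotomy needs. Unconditionally, $O(n^2)$ bits suffice for a prime ideal. Relative to a random oracle this is tight: there is a $\TFNP$ problem such that neither it nor its refutation task can be solved infinitely often with $\varepsilon n^2$ bits of advice, even in randomized time $2^{\varepsilon\sqrt n}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A lower bound says that every efficient algorithm for a problem makes a mistake. It does not say that anyone can find the mistake. We study how much help a refuter needs in order to find one, when the problem is an arbitrary verifiable search problem. Section~\ref{sec:background} recalls how this becomes a question about prime ideals, and Section~\ref{sec:results} states our answers.

\subsection{Background: refutation and prime ideals}\label{sec:background}

For SAT, hardness comes with a refuter. Gutfreund, Shaltiel and Ta-Shma \cite{GST07} showed that if $\cl P\ne\cl{NP}$, then the errors of any polynomial-time SAT algorithm can be found in polynomial time, infinitely often. Their proof writes the search for an error as a SAT instance, so it does not apply to problems too weak to express this search.

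Ben-David and Ebtehaj \cite{BE26} gave a framework that covers all verifiable search problems. The \emph{refutation task} $\neg_kS$ takes the code of a machine and asks for an input on which the machine fails to solve $S$ in time roughly $n^k$. The \emph{meet} $R\wedge S$ takes an instance of $R$ and an instance of $S$, and asks for a solution to either one. The meet $S\wedge\neg_kS$ is always in $\FP$: run the machine on the instance, and either the instance is solved or the machine is refuted.

An ideal of search problems is \emph{prime} if it is proper and contains $R$ or $S$ whenever it contains $R\wedge S$. A prime ideal therefore contains either $S$ or all the tasks $\neg_kS$. If its members are tractable in some sense, then in that sense every intractable problem has tractable refutations.

Two kinds of prime ideals are constructed in \cite{BE26}. The \emph{circuit ideals} $\CircU$, one for each nonprincipal ultrafilter $\mathcal U$, lie in the class $\Circio$ of problems with polynomial-size circuits at infinitely many input sizes. The second kind lies in $\Heur$ and gives only average-case algorithms. The uniform worst-case version was left open. Write $\FPio$ for the class of verifiable problems that a polynomial-time algorithm solves at infinitely many input sizes.

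\begin{question}[{\cite[Question 1.7]{BE26}}]\label{q:main}
Is some prime ideal a subset of $\FPio$?
\end{question}

The words ``infinitely many'' matter. As observed in \cite{BE26}, two problems that are hard on far-apart sets of sizes can have an easy meet for a trivial reason. A negative answer to Question~\ref{q:main} needs problems that are hard at \emph{every} large size and still have an easy meet.

\subsection{Our results}\label{sec:results}

\subsubsection{Uniform prime ideals}

Our first theorem says that there is essentially only one way for the answer to be yes: the circuits in the known construction must be replaceable by algorithms. It is an exact equivalence once we allow a small slack in the running time.

\begin{definition}
A \emph{rate} is a computable, nondecreasing, unbounded function $g\colon\N\to\N$. The class $\FPplus$ consists of the verifiable problems $S$ such that, for every rate $g$, some algorithm solves $S$ in time $n^{g(n)}$ at infinitely many sizes $n$. A verifiable problem outside $\FPplus$ is \emph{effectively hard}.
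\end{definition}

Thus $\FPio\subseteq\FPplus$, and a problem that needs time $n^{\log^*n}$ at all large sizes is effectively hard.

\begin{definition}
Problems $S_1,\dots,S_r$ \emph{share circuits} if there is a polynomial $p$ such that, for every large enough $n$, some $S_i$ has circuits of size $p(n)$ for all input sizes $m\le n$.
\end{definition}

For $r=1$ this just says that the problem has polynomial-size circuits.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\FPplus$ contains a prime ideal.
\item Whenever finitely many verifiable problems share circuits, one of them is in $\FPplus$.
\item $\FPplus$ contains $\CircU$ for some nonprincipal ultrafilter $\mathcal U$.
\end{enumerate}
Moreover, if (2) or (3) holds with $\FPio$ in place of $\FPplus$, then $\FPio$ contains a prime ideal.
\end{theorem}

The same construction characterizes when circuit lower bounds always come with uniform refuters.

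\begin{theorem}\label{thm:refuters}
The following are equivalent.
\begin{enumerate}
\item For every verifiable $S\notin\Circio$ and every $k$, we have $\neg_kS\in\FPplus$.
\item Every verifiable problem with polynomial-size circuits is in $\FPplus$.
\end{enumerate}
\end{theorem}

Call a problem \emph{unary} if the solutions for an input depend only on its length. A unary $\TFNP$ problem has small circuits, since a solution can be hard-wired. This gives a negative answer to Question~\ref{q:main} under a standard kind of assumption.

\begin{corollary}\label{cor:no}
Suppose some unary $\TFNP$ problem is effectively hard; this holds if $\cl{NEXP}\cap\cl{coNEXP}\not\subseteq\cl{io\text{-}EXP}$. Then $\FPio$ contains no prime ideal. Moreover, there is a verifiable $T\notin\Circio$ such that $\neg_kT\notin\FPio$ for all large $k$.
\end{corollary}

Under the randomized form of this assumption, the two known kinds of prime ideals also cannot be merged: $\Circio\cap\Heur$ contains no prime ideal (Corollary~\ref{cor:merge}).

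\subsubsection{Counterexamples inside TFNP}

The problem $T$ above is hard because some inputs have only long solutions, which the framework of \cite{BE26} permits. With a stronger assumption, every problem involved is total.

\begin{theorem}\label{thm:tfnp}
Let $U\in\TFNP$ be unary, with all solutions of polynomial length. Suppose that for some $\varepsilon>0$, no algorithm solves $U$ in time $2^{n^\varepsilon}$ at infinitely many sizes. Then there are $S_0,S_1\in\TFNP$, both reducible to $U$, and $\delta>0$ such that:
\begin{enumerate}
\item $S_0\wedge S_1\in\FP$, and $\neg_kS_0\in\TFNP$ for all $k$;
\item none of $S_0$, $S_1$ and $\neg_kS_0$ (for large $k$) can be solved in time $2^{n^\delta}$ at infinitely many sizes.
\end{enumerate}
\end{theorem}

The pair $S_0,S_1$ lies in every complexity class that contains $U$. For example, it lies in $\cl{PWPP}$ if $U$ is the problem of finding a collision in a fixed family of keyless hash functions.

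\subsubsection{The exact amount of advice}

If advice is necessary, we can ask how much. The answer is a sharp threshold.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item The class $\adv{O(n^2)}$ contains a prime ideal. This holds unconditionally, and relative to every oracle.
\item Relative to a random oracle, with probability $1$, there are $S_0,S_1\in\TFNP$ and $\varepsilon>0$ with the following properties. We have $S_0\wedge S_1\in\FP$, and $\neg_kS_0\in\TFNP$ for all $k$. None of $S_0$, $S_1$ and $\neg_kS_0$ (for large $k$) can be solved at infinitely many sizes by a randomized algorithm with $\varepsilon n^2$ bits of advice and running time $2^{\varepsilon\sqrt n}$. In particular, $\adv{o(n^2)}$ contains no prime ideal.
\end{enumerate}
\end{theorem}

So the advice in the dichotomy of \cite{BE26} can be reduced from an unspecified polynomial to $O(n^2)$, and no relativizing argument reduces it further. The exponent $\sqrt n$ in the time bound is also optimal (Section~\ref{sec:time}).

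\subsubsection{Why an assumption is needed}

\begin{proposition}\label{prop:yes}
If every tally language in $\cl{PH}$ is in $\cl P$, then $\FPio$ contains a prime ideal. Also, for every oracle $X$ there is a tally set $B$ such that $\FPio$ contains a prime ideal relative to $X\oplus B$.
\end{proposition}

An unconditional negative answer would therefore prove $\cl P\ne\cl{NP}$. Moreover, circuits can hard-wire a tally oracle, so superpolynomial circuit lower bounds relative to $X$ survive the addition of $B$. This is why our assumptions concern uniform algorithms, rather than the usual cryptographic hardness against circuits.

\subsection{Our techniques}

A class contains a prime ideal exactly when no finite meet of problems outside it is easy. All our negative results therefore construct hard problems with an easy meet. In each case the main obstacle is that the instances given to the meet may have very different sizes.

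\paragraph{Circuits as instances.}
Suppose $S$ is hard but has small circuits. Consider the problem ``given a circuit for $S$, refute it.'' Its meet with $S$ is easy as long as the circuit is large enough to run on the $S$-instance. To handle the remaining case, we also accept any sufficiently long string in place of a refutation, and we pad $S$ slightly. An instance too large for the circuit is then itself a long enough string.

\paragraph{Chains.}
For Theorem~\ref{thm:tfnp}, an instance is a list of solutions to $U$ at increasing sizes, and the task is to extend the list. Lists of even and of odd length form the two problems. Given one of each, the longer list solves the shorter.

\paragraph{A tournament across all sizes.}
For Theorem~\ref{thm:threshold}, instances are hard-to-find strings that play in a random tournament, and a solution to an instance is an opponent that beats it. To beat every instance of size $n$ one needs about $n$ opponents of size $n$, which is $n^2$ bits. But an algorithm may use opponents of other sizes. Short ones are cheap to store, and a single long one might beat everything shorter. We let a string of length $s$ beat a string of length $L\ge s$ with probability about $2^{-L/s}$. With this choice, no size is more economical than any other by more than a constant factor, from the point of view of either player.

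\subsection{Extensions and limitations}

Theorems~\ref{thm:main}, \ref{thm:refuters} and~\ref{thm:tfnp} hold with the same proofs if hardness and the classes $\FPio,\FPplus$ refer to randomized or quantum algorithms, while reductions stay deterministic. The hardness arguments only rerun a hypothetical algorithm and check its outputs.

Three things remain open. We do not know whether the slack in Theorem~\ref{thm:main} can be removed. We prove the quadratic lower bound only relative to a random oracle. Finally, our counterexamples are designed for the purpose, so they do not decide whether hardness of a natural complete problem such as End-of-Line implies a refuter.

\subsection{Related work}

The closest negative result is due to Chen, Jin, Santhanam and Williams \cite{CJSW24}. They showed that if $\cl{NE}\ne\cl E$, then some language in $\cl{NP}\setminus\cl P$ has no polynomial-time refuter against a constant algorithm. We share with them the idea of using unary hardness to make hard instances difficult to find. Their language is only required to be hard infinitely often, and their refuters must output a string of a prescribed length. Question~\ref{q:main} requires hardness at all large sizes, and allows counterexamples of any length.

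The quadratic upper bound uses Ko's dominating set argument for P-selective sets \cite{Ko83}, applied to $r$-tuples. The circuits for refutation tasks that it yields are a form of the anticheckers of Lipton and Young \cite{LY94}. Ben Daniel \cite{Ben26} recently gave an oracle relative to which a P-selective language needs $\Omega(n^2)$ bits of advice, even with bounded error. That construction also distinguishes active strings from inactive ones, and it is the closest precedent for Theorem~\ref{thm:threshold}(2). It concerns a language and a specially built oracle. We need two total verifiable problems that are both hard at every large size, which is the reason for the tournament across sizes. Our proof also uses two standard ideas: random tournaments have no small dominating sets \cite{Erd63}, and advice can be defeated by making an algorithm solve many instances (see \cite{Imp11}).

Pauly \cite{Pau17} studied the lattice of search problems and raised the question of minimal pairs in it. Tantau \cite{Tan08} related the elimination of advice for languages to collapses of the exponential hierarchy, in the same spirit as Proposition~\ref{prop:yes}.

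\section{Prime ideals and easy meets}

\subsection{Preliminaries: problems, algorithms and refutation tasks}

We follow the definitions of \cite{BE26}. Let $p_k(n)=n^k+k$. Logarithms are base $2$. For $m>|u|$, let $\pad(u,m)=u10^{m-|u|-1}$.

\paragraph{Search problems.}
A search problem $S$ is a set of pairs of strings, and $y$ is a \emph{solution} for $x$ if $(x,y)\in S$. It is \emph{verifiable} if membership of $(x,y)$ can be decided in time polynomial in $|x|+|y|$. All our problems are verifiable. A problem is in $\TFNP$ if every input has a solution of polynomial length, and in $\FP$ if a solution can be found in polynomial time. An input is \emph{trivial} if every string solves it. Inputs that do not have the form required by a definition are always trivial.

\paragraph{The lattice.}
We write $R\le S$ if there are polynomial-time $F,G$ such that $(F(x),y)\in S$ implies $(x,G(x,y))\in R$. The meet $S_1\wedge\dots\wedge S_r$ takes a tuple $\langle x_1,\dots,x_r\rangle$ and asks for an index $i$ together with an $S_i$-solution for $x_i$. The join is the disjoint union. Up to equivalence, the verifiable problems form a distributive lattice with bottom $\FP$ \cite[Section 2]{BE26}. Its top is the problem with no solutions. An \emph{ideal} is a nonempty set closed downwards and under joins.

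\paragraph{Algorithms.}
An algorithm \emph{solves $S$ at size $n$ in time $t$} if it outputs a solution within $t$ steps on every input of length $n$. A randomized algorithm must do so with probability at least $1/2$ on every such input. Advice is a string depending only on $n$. The class $\adv{a(n)}$ consists of the problems solved at infinitely many sizes by a polynomial-time algorithm with $a(n)$ bits of advice.

\paragraph{Circuit ideals.}
Let $\mathcal U$ be a nonprincipal ultrafilter on $\N$. A problem $S$ is in $\CircU$ if for every $k$ there are $\ell$ and $N\in\mathcal U$ such that, for all $n\in N$, the problem $S$ has circuits of size $p_\ell(n)$ for all input sizes $m\le p_k(n)$. This class is a prime ideal \cite[Section 4.2]{BE26}.

\paragraph{Refutation tasks.}
An input to $\neg_kS$ is the code $\langle M\rangle$ of a machine. A solution is a string $x$ such that $M(x)$ does not output an $S$-solution for $x$ within $p_k(|x|+|\langle M\rangle|)$ steps. This task is verifiable, and $S\wedge\neg_kS\in\FP$.

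We fix an encoding in which a code may carry a data field and padding. Thus, for each polynomial-time function $A$ there are constants $c_0,k_0$ with the following property. Given $y$ and $m\ge c_0(|y|+1)$, we can write in time polynomial in $m$ a code of length exactly $m$ that computes $x\mapsto A(x,y)$ within $p_{k_0}(|x|+m)$ steps.

\subsection{A criterion for containing a prime ideal}

The following is a form of the prime ideal theorem. The lattice is countable, so the axiom of choice is not needed.

\begin{lemma}\label{lem:criterion}
A set $\cl D$ of verifiable problems contains a prime ideal if and only if no finite meet of problems outside $\cl D$ is in $\FP$.
\end{lemma}

\begin{proof}
Every ideal contains $\FP$. So if a prime ideal lies in $\cl D$ and $S_1\wedge\dots\wedge S_r\in\FP$, then some $S_i$ is in $\cl D$.

For the converse, call a set of problems \emph{consistent} if no finite meet of its members is in $\FP$. The empty meet is the top element. Start with the complement of $\cl D$, which is consistent. Go through a list of all verifiable problems, and add each one whose addition preserves consistency. Let $\cl X$ be the resulting set and let $\cl I\subseteq\cl D$ be its complement. By construction,
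\[
Q\in\cl I\quad\Longleftrightarrow\quad Q\wedge M\in\FP\text{ for some finite meet $M$ of members of $\cl X$.}
\]
So $\cl I$ contains $\FP$, is closed downwards, and omits the top element. If $M,M'$ witness $Q,Q'\in\cl I$, then distributivity shows that $M\wedge M'$ witnesses $Q\vee Q'\in\cl I$. Finally, if $Q,Q'\in\cl X$, then no $Q\wedge Q'\wedge M$ is in $\FP$, so $Q\wedge Q'\notin\cl I$. Hence $\cl I$ is a prime ideal.
\end{proof}

\subsection{From easy meets to advice}

Let $A$ be a function that assigns an index in $\{1,\dots,r\}$ to every $r$-tuple of strings. A \emph{cover} for $A$ at $n$ is an index $i$ and a list of at most $r(n+1)$ tuples of strings of length at most $n$, with the following property. For each $x$ of length at most $n$, there is a tuple in the list on which $A$ returns $i$ after we put $x$ in position $i$. For fixed $r$, a cover takes $O(n^2)$ bits.

\begin{lemma}[Ko's argument]\label{lem:cover}
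Every such $A$ has a cover at every $n$.
\end{lemma}

\begin{proof}
Start with $r$ empty lists, and let each of $X_1,\dots,X_r$ be the set of strings of length at most $n$. While all the $X_i$ are nonempty, some index $i$ is returned on at least a $1/r$ fraction of $X_1\times\dots\times X_r$. By averaging, we can fix the other positions so that $i$ is returned for at least a $1/r$ fraction of the strings $x\in X_i$. Add this tuple to the $i$-th list, and delete those strings from $X_i$.

Initially $|X_i|<2^{n+1}$, and $(1-1/r)^{r(n+1)}\le e^{-(n+1)}$. So $X_i$ is empty by the time its list has $r(n+1)$ entries. The process ends with some $X_i$ empty, and the $i$-th list gives a cover.
\end{proof}

\begin{corollary}\label{cor:share}
If $S_1\wedge\dots\wedge S_r\in\FP$, then $S_1,\dots,S_r$ share circuits, and one of them is in $\adv{O(n^2)}$.
\end{corollary}

\begin{proof}
Let $A$ return the index chosen by the algorithm for the meet. Given a cover at $n$ with index $i$, we solve $S_i$ on any input of length at most $n$ by running that algorithm on each tuple of the list. This takes time polynomial in $n$. Some index occurs for infinitely many $n$.
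\end{proof}

Corollary~\ref{cor:share} and Lemma~\ref{lem:criterion} prove Theorem~\ref{thm:threshold}(1). Both arguments relativize.

\subsection{From easy meets to hard refutation tasks}

The next lemma is the deduction property of \cite{BE26}, with input sizes accounted for.

\begin{lemma}\label{lem:transfer}
Suppose $R\wedge S\in\FP$. There are constants $c,k_0$ such that the following holds for all $k\ge k_0$ and all nondecreasing functions $t,a$. If $\neg_kR$ is solved at infinitely many sizes $m$ in time $t(m)$ with $a(m)$ bits of advice, then $S$ is solved at infinitely many sizes $n$ in time $(n+t(cn))^c$ with $a(cn)$ bits of advice. The same holds for randomized algorithms.
\end{lemma}

\begin{proof}
Let $A$ solve $R\wedge S$. Let $M_y$ be the machine that, on input $x$, outputs the solution string in $A(x,y)$. Let $c_0,k_0$ be the encoding constants for these machines.

Infinitely many of the sizes at which the refuter works have the same residue $\rho$ modulo $c_0$. Write them as $m=c_0(n+1)+\rho$, so that $m\le 3c_0n$ for $n\ge1$. Given $y$ of length $n$, write a code for $M_y$ of length $m$, and run the refuter to get a string $x$. The machine $M_y$ obeys its time bound, so its output is not a solution for $x$. Hence $A(x,y)$ solves $y$. The total time is a fixed polynomial in $n+t(m)$.
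\end{proof}

\begin{lemma}\label{lem:total}
Let $0<\delta\le1$, and suppose no algorithm solves $S$ in time $2^{n^\delta}$ at infinitely many sizes. Then $\neg_kS\in\TFNP$ for every $k$.
\end{lemma}

\begin{proof}
On an input of length $n$, run every code of length at most $n^{\delta/2}$ for $p_k(2n)$ steps, and return any output that the verifier accepts. This takes time at most $2^{n^\delta}$ for large $n$. So there is $n_0$ such that, for every $n\ge n_0$, this algorithm fails on some input $x_n$ of length $n$. A code of length $m$ is refuted by $x_n$ for $n=\max\{n_0,\lceil m^{2/\delta}\rceil\}$.
\end{proof}

\section{Uniform prime ideals}

\subsection{From circuits to easy meets}

We now prove a converse to Corollary~\ref{cor:share} that preserves hardness.

\begin{lemma}\label{lem:construction}
Suppose $S_1,\dots,S_r$ are effectively hard and share circuits. Then there are effectively hard problems $S_1',\dots,S_r',T$ such that
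\[
S_1'\wedge\dots\wedge S_r'\wedge T\in\FP\qquad\text{and}\qquad T\notin\Circio.
\]
\end{lemma}

\begin{proof}
The idea is to use one barely superpolynomial function $\lambda$ twice. It sets the padding in $S_i'$, and it sets the length of the strings that $T$ accepts in place of a refutation.

\emph{Choosing $\lambda$.}
Taking minima, fix a rate $g$ with $g(n)\le n$ that witnesses the hardness of all the $S_i$. Let $f(m)=\lfloor g(\lfloor\log m\rfloor)^{1/3}\rfloor$ for $m\ge1$. To define $h(m)$, compute $f(1),f(2),\dots$ in turn for a total of $m$ steps, and take the largest value obtained, or $1$ if no positive value was obtained. Then $h$ is a rate, it is computable in time polynomial in $m$, and $h(m)\le f(m)$ for large $m$.

Put $\lambda(n)=n^{h(n)}$. This function is nondecreasing and satisfies $\lambda(n)\ge n$. For large $n$ we have $h(n+1)\le\log(n+1)$, and hence $\lambda(n+1)\le2^n$. So both $h(n+1)$ and $h(\lambda(n+1))$ are at most $h(2^n)\le g(n)^{1/3}$. This gives
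\begin{equation}\label{eq:slow}
\lambda(\lambda(n+1))\le(n+1)^{g(n)^{2/3}}\qquad\text{for large $n$.}
\end{equation}

\emph{The problems.}
An input to $S_i'$ has the form $\pad(x,m)$ with $m>\lambda(|x|)$. Its solutions are the $S_i$-solutions for $x$.

An input to $T$ has the form $\pad(\langle i,C\rangle,m)$. Here $1\le i\le r$, and $C=(C_0,\dots,C_n)$ is a list in which $C_j$ is a circuit with $j$ input bits. There are two kinds of solutions:
\begin{enumerate}
\item $\langle0,x\rangle$, where $|x|\le n$ and $C_{|x|}(x)$ is not an $S_i$-solution for $x$;
\item $\langle1,w\rangle$, where $|w|\ge\lambda(n)$.
\end{enumerate}
All these problems are verifiable, since $\lambda(n)$ can be computed in binary in time polynomial in $n$.

\emph{The meet is easy.}
We are given inputs $z_1,\dots,z_r$ and an input to $T$. If one of them is ill-formed, we answer that one. Otherwise, read $i$ and $C=(C_0,\dots,C_n)$ from the input to $T$, and write $z_i=\pad(x,m)$. If $|x|\le n$, compute $C_{|x|}(x)$ and run the verifier of $S_i$. Either this output solves $z_i$, or $\langle0,x\rangle$ solves the input to $T$. If $|x|>n$, then $|z_i|>\lambda(|x|)\ge\lambda(n)$, so $\langle1,z_i\rangle$ solves the input to $T$.

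\emph{The problem $T$ is hard.}
The $S_i$ share circuits. So there is a constant $a$ such that, for every large $n$, some pair $\langle i,C\rangle$ of length less than $n^a$ consists of correct circuits for $S_i$ at all sizes up to $n$. Given a large $m$, take $n=\lfloor m^{1/a}\rfloor$ and pad this pair to length $m$. The resulting input has no solutions of the first kind. Its solutions therefore have length at least $\lambda(n)\ge m^{h(n)/(2a)}$. Hence $T\notin\Circio$, and $T$ is effectively hard with rate $m\mapsto\lfloor h(\lfloor m^{1/a}\rfloor)/(3a)\rfloor$.

\emph{Each $S_i'$ is hard.}
Suppose an algorithm $M$ solves $S_i'$ in time $m^{h(m)}=\lambda(m)$ at infinitely many sizes $m$. We solve $S_i$ on an input $x$ of length $n$ as follows. For each $m$ with $\lambda(n)<m\le\lambda(n+1)$, run $M$ on $\pad(x,m)$ for $\lambda(m)$ steps, and return any output that the verifier accepts.

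These finite intervals cover the positive integers, so the new algorithm succeeds at infinitely many sizes $n$. Its running time is polynomial in $\lambda(\lambda(n+1))$. By \eqref{eq:slow}, this is at most $n^{g(n)}$ for large $n$, contradicting the choice of $g$. So $S_i'$ is effectively hard with rate $h$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose (2) fails. Lemma~\ref{lem:construction} gives effectively hard problems whose meet is in $\FP$, so (1) fails by Lemma~\ref{lem:criterion}. Thus (1) implies (2).

Now assume (2). For an effectively hard $S$ and $\ell\ge1$, let $N(S,\ell)$ be the set of $n$ such that $S$ has circuits of size $p_\ell(n)$ for all input sizes $m\le n$. If finitely many of these sets had a cofinite union, the corresponding problems would share circuits, contrary to (2). So any finitely many of the complements $\N\setminus N(S,\ell)$ have infinite intersection. Therefore some nonprincipal ultrafilter $\mathcal U$ contains all these complements.

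If an effectively hard $S$ were in $\CircU$, then taking $k=1$ in the definition would give $N(S,\ell)\in\mathcal U$ for some $\ell$. This is impossible, so $\CircU\subseteq\FPplus$. Thus (2) implies (3).

Finally, (3) implies (1) because $\CircU$ is a prime ideal. The same reason applies with $\FPio$ in place of $\FPplus$. If instead (2) holds for $\FPio$, then by Corollary~\ref{cor:share} no finite meet of problems outside $\FPio$ is in $\FP$, and Lemma~\ref{lem:criterion} gives a prime ideal in $\FPio$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refuters}]
Assume (2), and let $S\notin\Circio$. By Corollary~\ref{cor:share}, the problems $S$ and $\neg_kS$ share circuits, say of size $p(n)$. The problem $S$ has such circuits for only finitely many $n$. So $\neg_kS$ has polynomial-size circuits, and (2) puts it in $\FPplus$.

Conversely, suppose $S$ has polynomial-size circuits and is effectively hard. Lemma~\ref{lem:construction} with $r=1$ gives $T\notin\Circio$ and a problem $S'$, effectively hard with rate $h$, such that $T\wedge S'\in\FP$. Take $c,k_0$ from Lemma~\ref{lem:transfer}, and let $h'(m)=\lfloor h(\lfloor m/c\rfloor)^{1/2}\rfloor$.

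Let $k\ge k_0$. If $\neg_kT$ were solved in time $m^{h'(m)}$ at infinitely many sizes, then $S'$ would be solved in time $n^{O(h(n)^{1/2})}\le n^{h(n)}$ at infinitely many sizes. So $\neg_kT$ is effectively hard for all $k\ge k_0$, and (1) fails.
\end{proof}

\subsection{Consequences of unary hardness}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
An effectively hard unary $\TFNP$ problem violates condition (2) of Theorem~\ref{thm:main}. So $\FPplus$ contains no prime ideal, and neither does its subset $\FPio$. The proof of Theorem~\ref{thm:refuters} supplies $T$.

It remains to obtain such a problem from a language $L\in\cl{NEXP}\cap\cl{coNEXP}$ that agrees with no $\cl{EXP}$ language at infinitely many lengths. Choose $d\ge1$ so that both $L$ and its complement have nondeterministic machines running in time $2^{O(\ell^d)}$ on inputs of length $\ell$. For $n\ge1$, put $\ell(n)=\lfloor(\log n)^{1/d}\rfloor$. On inputs of size $n$, the problem $U$ asks for an accepting computation of one of the two machines on each string of length $\ell(n)$. This is a unary $\TFNP$ problem.

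Suppose an algorithm solves $U$ in time $n^{\lfloor\log n\rfloor}$ at infinitely many sizes. To decide $L$ at length $\ell$, run it for that many steps on $1^n$, for every $n$ with $\ell(n)=\ell$. Read the answer from any verified solution, and reject if there is none. This takes time $2^{O(\ell^{2d})}$ and is correct at infinitely many lengths, a contradiction.
\end{proof}

For the next result we use the following consequence of the definition of $\Heur$ in \cite{BE26}. If $S\in\Heur$ and $D$ is a polynomial-time sampler, then some randomized polynomial-time algorithm, given $0^m$ and a sample from $D(0^m)$, finds a solution with probability at least $1/2$ for infinitely many $m$.

\begin{corollary}\label{cor:merge}
If a unary $\TFNP$ problem $U$ is effectively hard for randomized algorithms, then $\Circio\cap\Heur$ contains no prime ideal.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:construction} to $U$, using a rate that witnesses its randomized hardness. We get $U'\wedge T\in\FP$ with $T\notin\Circio$. Let $D(0^m)$ output $\pad(1^n,m)$, where $\lambda(n)<m\le\lambda(n+1)$. Since $U$ is unary, the hardness proof for $U'$ needs the hypothetical algorithm to succeed only on these inputs. Hence $U'\notin\Heur$, and Lemma~\ref{lem:criterion} applies.
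\end{proof}

\subsection{An easy meet inside TFNP}

\begin{proof}[Proof of Theorem~\ref{thm:tfnp}]
Choose an integer $d\ge1$ such that the solutions of $U$ at each size $n\ge2$ have length at most $n^d$. Fix an integer $c>\max\{1,d/\varepsilon\}$, and let $n_j=2^{c^j}$, so that $n_{j+1}=n_j^c$. A \emph{chain of height $j$} is a tuple $W=\langle w_0,\dots,w_j\rangle$ in which $w_i$ is a solution of $U$ at size $n_i$. For large $j$, every such chain has length less than $n_j^{d+1}$.

For $b\in\{0,1\}$, an input to $S_b$ has the form $\pad(W,m)$, where $W$ is a chain of height $j\equiv b\pmod2$ and $m\ge n_j$. Its solutions are the solutions of $U$ at size $n_{j+1}$. Since $n_{j+1}\le m^c$, the problem $S_b$ is in $\TFNP$ and reduces to $U$.

Well-formed inputs to $S_0$ and $S_1$ contain chains of different heights. If the smaller height is $j$, then entry $j+1$ of the other chain solves the input of height $j$. So $S_0\wedge S_1\in\FP$.

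Fix $0<\gamma\le1$ with $\gamma c(d+1)<\varepsilon$. Suppose an algorithm $M$ solves $S_b$ in time $2^{m^\gamma}$ at infinitely many sizes $m$. We solve $U$ at the sizes $n=n_{j+1}$ with $j\equiv b\pmod 2$ as follows. First find a chain $W$ of height $j$ by exhaustive search, in time $2^{O(n_j^d)}=2^{O(n^{d/c})}$. Then, for each $m$ with
\[
n_j^{d+1}\le m<n_{j+2}^{d+1}=n^{c(d+1)},
\]
run $M$ on $\pad(W,m)$ for $2^{m^\gamma}$ steps, and return any verified solution.

As $j$ ranges over its parity class, these intervals cover all large $m$. So we succeed for infinitely many $j$. The total time is $2^{O(n^{d/c})}+2^{O(n^{\gamma c(d+1)})}$, which is at most $2^{n^\varepsilon}$ for large $n$. This contradicts the hardness of $U$.

Thus neither $S_0$ nor $S_1$ can be solved in time $2^{n^\gamma}$ at infinitely many sizes. Lemma~\ref{lem:total} gives $\neg_kS_0\in\TFNP$. Lemma~\ref{lem:transfer} gives the lower bound for $\neg_kS_0$ with $\delta=\gamma/2$.
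\end{proof}

\section{The quadratic lower bound}

In this section we prove Theorem~\ref{thm:threshold}(2). All machines and verifiers have access to a uniformly random oracle.

\subsection{A tournament across input sizes}

We divide the oracle into disjoint blocks of bits, whose addresses are computable in polynomial time.

\paragraph{Valid strings.}
There are two sides, $0$ and $1$. Each side $b$ and string $x$ have a \emph{validity block} of $\lfloor|x|/2\rfloor$ bits. We call $x$ \emph{$b$-valid} if all these bits are zero.

\paragraph{Matches.}
Each string on side $0$ plays each string on side $1$. Let their lengths be $s\le L$. The \emph{underdog} is the shorter string, or the string on side $0$ if the lengths are equal. If $s=0$ or $L>s^2$, the underdog loses. Otherwise the match has its own block of $\lceil L/s\rceil$ bits, and the underdog wins exactly when all of them are zero. We say that the winner \emph{beats} the loser.

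\paragraph{The problems.}
A well-formed input to $S_b$ is a $b$-valid string $x$. Its solutions are the $(1-b)$-valid strings that beat it. Both problems are verifiable. Given valid inputs to both, the winner of their match is a solution for the loser, so $S_0\wedge S_1\in\FP$.

\medskip
Every solution for a valid input of length $n\ge1$ has length at least $\sqrt n$, because shorter opponents always lose. The next lemma expresses the balance between sizes.

\begin{lemma}\label{lem:match}
Let $x$ and $y$ be on opposite sides, with $|x|=n$ and $|y|=m$, where $1\le m\le n^2$. Then $x$ beats $y$ with probability at least $2^{-2m/n}$.
\end{lemma}

\begin{proof}
If $m=n$, the probability is $1/2$. If $n<m\le n^2$, it is $2^{-\lceil m/n\rceil}\ge2^{-2m/n}$. If $m<n$, then $y$ wins with probability $q\le2^{-n/m}\le\min\{1/2,\,m/n\}$. By convexity, $1-q\ge2^{-2q}$ for $0\le q\le1/2$, and so $1-q\ge2^{-2m/n}$.
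\end{proof}

Let $G_{b,n}$ be the following event. For every set $Y$ of nonempty strings on side $1-b$ with total length at most $n^2/8$, some $b$-valid string of length $n$ beats every member of $Y$. The members of $Y$ need not be valid, so $G_{b,n}$ does not depend on the validity blocks of side $1-b$.

\begin{lemma}\label{lem:undominated}
The event $G_{b,n}$ fails with probability at most $4^{n^2/8+1}\exp(-2^{n/4})$.
\end{lemma}

\begin{proof}
Fix $Y$. By Lemma~\ref{lem:match}, a given $x$ of length $n$ is $b$-valid and beats all of $Y$ with probability at least
\[
2^{-n/2}\prod_{y\in Y}2^{-2|y|/n}\ge2^{-3n/4}.
\]
For different $x$, these events depend on disjoint blocks. So all $2^n$ of them fail with probability at most $\exp(-2^{n/4})$. There are at most $4^j$ lists of nonempty strings with total length $j$, and hence at most $4^{n^2/8+1}$ choices of $Y$.
\end{proof}

\subsection{Valid strings are hard to collect}

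\begin{lemma}\label{lem:collect}
Fix all oracle bits except the validity blocks of one side. Consider a randomized procedure, with unbounded computation, that adaptively reads at most $2^{\sqrt n/4-1}$ of these blocks. The probability that it reads the blocks of a set of valid strings, each of length at least $\sqrt n$ and with total length more than $n^2/8$, is at most $e\cdot2^{-n^2/32}$.
\end{lemma}

\begin{proof}
Start with $Z=1$. Whenever the procedure first reads the block of a string $u$ with $|u|\ge\sqrt n$, multiply $Z$ by $2^{|u|/4}$ if $u$ is valid. Conditioned on the past, the expected factor at each step is at most
\[
1+2^{|u|/4-\lfloor|u|/2\rfloor}\le1+2^{1-\sqrt n/4}.
\]
So the final value of $Z$ has expectation at most $e$. The event in the statement implies $Z\ge2^{n^2/32}$, and Markov's inequality gives the bound.
\end{proof}

\begin{lemma}\label{lem:hard}
With probability $1$, the following holds for every randomized machine $M$, both values of $b$, and all sufficiently large $n$. There is no advice string of length at most $n^2/64$ with which $M$ solves $S_b$ at size $n$ in time $2^{\sqrt n/5}$.
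\end{lemma}

\begin{proof}
The idea is to keep giving $M$ an input that beats all its previous answers. Each answer must then be a new valid string, and together they contain more information than the advice.

Fix $M$, $b$ and a large $n$. Fix all oracle bits except the validity blocks of side $1-b$, in such a way that $G_{b,n}$ holds. For a fixed advice string $\alpha$, run the following procedure. Start with $Y=\emptyset$, and repeat these steps while $Y$ has total length at most $n^2/8$:
\begin{enumerate}
\item Take the first $b$-valid string $x$ of length $n$ that beats all of $Y$. It exists by $G_{b,n}$, and finding it uses only the fixed bits.
\item Run $M(x,\alpha)$ independently $n$ times, for $2^{\sqrt n/5}$ steps each, and check the outputs. Whenever a bit of a validity block is needed, read the entire block.
\item If some output $y$ is a solution for $x$, add one such $y$ to $Y$. Otherwise, give up.
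\end{enumerate}
A string added in the last step is valid and has length at least $\sqrt n$. It is new, because it beats $x$ while $x$ beats all earlier members of $Y$. So there are at most $n^2$ rounds. The procedure reads at most $n^3(2^{\sqrt n/5}+1)\le2^{\sqrt n/4-1}$ of the unfixed blocks. By Lemma~\ref{lem:collect}, it finishes without giving up with probability at most $e\cdot2^{-n^2/32}$.

On the other hand, suppose the oracle is such that $M$ with advice $\alpha$ solves $S_b$ at size $n$ within the time bound. Then the procedure gives up with probability at most $n^22^{-n}\le1/2$ over its coins. So the unfixed bits produce such an oracle with probability at most $2e\cdot2^{-n^2/32}$.

There are fewer than $2^{n^2/64+1}$ advice strings. The probability that some advice works at size $n$ is therefore at most
\[
\Pr[G_{b,n}\text{ fails}]+4e\cdot2^{-n^2/64}.
\]
By Lemma~\ref{lem:undominated}, this is summable over $n$. The Borel--Cantelli lemma and a countable union over $M$ and $b$ complete the proof.
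\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
With probability $1$, the conclusion of Lemma~\ref{lem:hard} holds, and there is $n_0\ge8$ such that $G_{0,n}$ and $G_{1,n}$ hold for all $n\ge n_0$. Let $x$ be $b$-valid of length $n\ge n_0$. Applying $G_{1-b,n}$ to $Y=\{x\}$ gives a solution for $x$ of length $n$.

Modify $S_0$ and $S_1$ by declaring all inputs shorter than $n_0$ trivial. Both problems are now in $\TFNP$. Their meet is still in $\FP$, and Lemma~\ref{lem:hard} still applies to them. The proofs of Lemmas~\ref{lem:transfer} and~\ref{lem:total} relativize, so $\neg_kS_0\in\TFNP$ for every $k$.

Take $c\ge1$ and $k_0$ from Lemma~\ref{lem:transfer}. Choose $\varepsilon>0$ so small that, for large $n$,
\[
\varepsilon(cn)^2\le n^2/64\qquad\text{and}\qquad\bigl(n+2^{\varepsilon\sqrt{cn}}\bigr)^c\le2^{\sqrt n/5}.
\]
For $k\ge k_0$, an algorithm for $\neg_kS_0$ with the resources in the theorem would give an algorithm for $S_1$ that contradicts Lemma~\ref{lem:hard}. The bounds for $S_0$ and $S_1$ follow from that lemma directly. The statement about prime ideals follows from Lemma~\ref{lem:criterion}.
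\end{proof}

\subsection{The time bound is optimal}\label{sec:time}

Let $A$ solve an arbitrary meet $R\wedge S$ in polynomial time. Fix $C\ge1$, and for each $n$ put $\ell=\lceil C\sqrt n\rceil$.

Suppose that for every $x$ of length $n$, there is $y$ of length $\ell$ such that $A(x,y)$ answers $x$. Then trying all $y$ solves $R$ at size $n$ in time $2^\ell\operatorname{poly}(n)$, without advice. Otherwise, there is one $x$ such that $A(x,y)$ answers $y$ for every $y$ of length $\ell$. This $x$ lets us solve $S$ at size $\ell$ in polynomial time, with $n\le\ell^2/C^2$ bits of advice.

One of the two cases occurs infinitely often. Taking $C\ge\varepsilon^{-1/2}$, we see that no pair with an easy meet is hard at all large sizes for both $\varepsilon n^2$ bits of advice and time $2^{O(\sqrt n)}$.

\section{When the answer is yes}

It remains to prove Proposition~\ref{prop:yes}. Both parts rest on one observation. By Lemma~\ref{lem:criterion} and the proof of Corollary~\ref{cor:share}, the class $\FPio$ contains a prime ideal if, for every polynomial-time index function $A$, a cover for $A$ at $n$ can be computed from $1^n$ in polynomial time. For each $A$, encode its covers at $n$ by strings of a fixed length $O(n^2)$. Below, $\langle\cdot\rangle$ denotes a standard injective tupling of natural numbers, which is polynomially bounded and larger than each of its arguments.

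\begin{proof}[Proof of Proposition~\ref{prop:yes}]
Being a cover for $A$ at $n$ is a $\cl{coNP}$ property. So the tally language
\[
\{1^{\langle n,j\rangle}:\text{bit $j$ of the lexicographically first cover for $A$ at $n$ is $1$}\}
\]
is in $\cl{PH}$. If it is in $\cl P$, covers can be computed in polynomial time. This proves the first part.

For the second part, enumerate the clocked polynomial-time oracle machines $A_e$, each paired with an arity $r_e$. View $A_e$ as an index function on $r_e$-tuples, returning $1$ when its output is ill-formed. Let $q_e(n)$ be a polynomial bound on the length of its queries when all entries of the tuple have length at most $n$.

Put $1^{\langle e,n,j,q_e(n)\rangle}$ in $B$ exactly when bit $j$ of the first cover for $A_e^{X\oplus B}$ at $n$ is $1$, and put nothing else in $B$. The cover exists by Lemma~\ref{lem:cover}. It depends only on $X$ and on strings of $B$ shorter than the one being defined, so this is a valid recursion on length. Relative to $X\oplus B$, the covers for each fixed $A_e$ can be read from the oracle in polynomial time.
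\end{proof}

\end{document}
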